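\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}

\begin{document}

\title{A Sharp Criterion for Global Stability and Uniqueness\\ of Supersonic Flows in Expanding Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the stability in the large of steady supersonic nozzle flows as solutions of the time-dependent compressible Euler equations. An alternative is proved for every smooth accelerating isentropic flow in a three-dimensional nozzle, with or without vorticity. If the rate of strain tensor is nonnegative and the receiver pressure does not exceed the least pressure at the outlet, then every bounded admissible weak solution converges to the flow exponentially, however large its initial data are. In every other case the flow is a limit of other steady weak solutions with the same incoming data, which conserve energy and entropy. For plane potential flows, the condition on the strain is exactly the inequality that Wang and Xin found to be necessary and sufficient for global smoothness in a straight nozzle. Finally, their global flows in infinite convex nozzles, including those with a vacuum, attract all bounded admissible solutions of finite relative energy wherever the gas accelerates or is absent. The same holds in the time average when the nozzle is initially empty.
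\\[6pt]
{\sl 2020 Mathematics Subject Classification:} 76J20, 76N10, 35Q31, 35B40, 35A02
\end{abstract}

\tableofcontents

\section{Introduction}

We ask whether a smooth steady supersonic flow in an expanding nozzle is the flow that the gas selects. In an experiment the nozzle is started far from any steady state, and the transient contains shocks, vortex sheets and reversed flow. Does every such motion settle down to the smooth flow? Is the smooth flow at least the only steady flow with its incoming data? If not, which property of the flow decides, and at which receiver pressure?

Our motivation is the work of Wang and Xin \cite{WX} on plane potential flows in infinite nozzles with a convex wall. Let the gas enter normally through a curve $x_1=\Upsilon(x_2)$ with speed $q_0$ and Mach number $M_0>1$. They showed that the inequality
\begin{equation}\label{WXcond}
|q_0'|\le\frac{-\Upsilon''}{1+(\Upsilon')^2}\,\frac{q_0}{\sqrt{M_0^2-1}}
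\end{equation}
yields a global smooth flow, which may leave the wall and border on a vacuum. In a straight nozzle the inequality is also necessary. Their aim was to continue the transonic flows of \cite{WX3} without the shocks that Courant and Friedrichs \cite{CF} describe for a high receiver pressure. Other global steady flows are constructed in \cite{CQ,XY,QWZ}. These existence theories do not say whether the flow is reached from other states, or whether weak flows of large amplitude compete with it.

The dynamic stability of nozzle flows has mostly been studied for small perturbations in the quasi-one-dimensional model; see \cite{Liu,RXX} and the recent paper \cite{OS}. Among large multidimensional weak solutions, planar rarefaction waves are unique \cite{CC,FK}, and certain viscous flows with inflow and outflow are attractors \cite{FKN,FGS}. One-dimensional inviscid inflow and outflow problems are treated in \cite{KMOV}. On the other hand, convex integration \cite{DS} produces many weak solutions, including steady ones \cite{CS,Hu} and ones that satisfy the local energy inequality \cite{DK,GiK,GeK,Ma}. A converse to the relative energy inequality for incompressible flows is studied in \cite{Conv}. We know of no earlier characterization of the steady flows that attract all weak solutions of the multidimensional compressible Euler equations.

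We give one for accelerating supersonic flows in three-dimensional nozzles of arbitrary shape. Let $\bar u$ and $\bar p$ be the velocity and pressure of the flow, and $p_r$ the receiver pressure. It is proved that the flow attracts all bounded admissible weak solutions if and only if
\begin{equation}\label{crit}
\nabla\bar u+(\nabla\bar u)^T\ge0\ \text{ in the nozzle},\qquad p_r\le\bar p\ \text{ on the outlet}.
\end{equation}
When \eqref{crit} holds, the convergence is exponential. When it fails, the flow is not even isolated among steady solutions. No symmetry, irrotationality or smallness is assumed.

For plane potential flows, the first condition in \eqref{crit} turns out to be \eqref{WXcond}. So in a straight nozzle one inequality decides three things: whether a shock forms far downstream, whether the flow is a global attractor, and whether it is unique among three-dimensional steady weak solutions. The last two can fail in an arbitrarily short piece of the nozzle, where the flow is still smooth. For infinite convex nozzles we prove attraction for the flows of \cite{WX}, vacuum region included, and we treat the start-up of an empty nozzle.

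Sufficiency is proved by the relative energy method of Dafermos and DiPerna \cite{Da,Di}. The role of the strain goes back to Serrin \cite{Se}, and its sign is used for rarefaction waves in \cite{CC,FK}. We add a flux inequality at the outlet, a weight that gives decay when the strain is degenerate, and an expanding extension of the velocity into the vacuum.

For necessity, we place a small Reynolds stress where the flow is compressed or overexpanded, solve for its wake, and realize the stress by steady oscillations. We use the localized plane waves of \cite{DS}. We also use the idea of \cite{DK,GeK} that oscillations can carry a prescribed energy flux. Here that flux has to cancel the transport of energy by a supersonic stream, up to the edge of the support of the stress. The construction is given in full.

In \S\,2 we formulate the problem and state the results. Convergence under \eqref{crit} is proved in \S\,3, and nonuniqueness without it in \S\,4. Plane flows and infinite nozzles are treated in \S\,5.

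\section{Formulation of the stability problem}

\subsection{Governing equations}

Fix $\gamma>1$, and put $P(\rho)=\rho^\gamma/\gamma$ and $h(\rho)=\rho^{\gamma-1}/(\gamma-1)$. A \emph{state} is a triple $V=(\rho,u,p)$ of density, velocity and pressure with
\[
\rho\ge0,\qquad p\ge P(\rho).
\]
With $E=\frac12\rho|u|^2+p/(\gamma-1)$, the Euler equations are $\partial_t\mathsf U(V)+\dv\mathsf F(V)=0$, where
\[
\mathsf U(V)=(\rho,\rho u,E),\qquad
\mathsf F(V)n=\big(\rho u\cdot n,\ \rho(u\cdot n)u+pn,\ (E+p)u\cdot n\big).
\]
For weak solutions the energy equation is relaxed to an inequality. This covers the entropy solutions of the isentropic system, for which $p=P(\rho)$. It also covers the solutions of the full system whose specific entropy is nowhere below that of the incoming gas.

Let $\bar V=(\bar\rho,\bar u,\bar p)$ be a steady flow with $\bar p=P(\bar\rho)$. Write
\[
\bar h=h(\bar\rho),\quad \bar c^2=(\gamma-1)\bar h,\quad
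S=\tfrac12\big(\nabla\bar u+(\nabla\bar u)^T\big),\quad\sigma=\tr S,\quad g=\tfrac12|\bar u|^2-\bar h .
\]
The steady equations are
\begin{equation}\label{steady}
\bar u\cdot\nabla\bar u+\nabla\bar h=0,\qquad \bar u\cdot\nabla\bar h+\bar c^2\sigma=0,
\end{equation}
and they imply
\begin{equation}\label{ident}
\nabla g=2S\bar u,\qquad \bar u\cdot S\bar u=\bar c^2\sigma,\qquad \dv(\bar p\bar u)=-(\gamma-1)\bar p\sigma .
\end{equation}
For a state $V$, set $v=u-\bar u$ and $\Pi=p-\bar p-\bar c^2(\rho-\bar\rho)$. Since $P$ is strictly convex, $\Pi\ge0$, with equality only if $(\rho,p)=(\bar\rho,\bar p)$. The relative energy and its flux are
\[
\eta=\tfrac12\rho|v|^2+\frac{\Pi}{\gamma-1},\qquad Q=\eta u+(p-\bar p)v .
\]
They are affine in the conserved quantities and their fluxes:
\begin{equation}\label{affine}
\eta=\Lambda\cdot\mathsf U(V)+\bar p,\qquad Q\cdot n=\Lambda\cdot\mathsf F(V)n+\bar p\,\bar u\cdot n,\qquad \Lambda=(g,-\bar u,1).
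\end{equation}

\subsection{Smooth supersonic flows in infinite plane nozzles}\label{sec:WX}

Let $\Omega\subset\R^2$ be bounded by the $x_1$-axis, the wall $x_2=f(x_1)$ $(l_0\le x_1<l_1\le\infty)$ and the inlet $x_1=\Upsilon(x_2)$ $(0\le x_2\le f(l_0))$. Put $c_*^2=2/(\gamma+1)$ and $(c^*)^2=2/(\gamma-1)$. As in \cite{WX}, assume that $f,\Upsilon\in C^2$, $q_0\in C^1$ and
\begin{equation}\label{hyp}
\begin{gathered}
f(l_0)>0,\quad f'(l_0)\ge0,\quad f''\ge0,\quad \lim_{x_1\to l_1}(x_1+f(x_1))=\infty,\\
\Upsilon(f(l_0))=l_0,\quad\Upsilon'(0)=0,\quad\Upsilon'(f(l_0))=-f'(l_0),\quad\Upsilon''\le0,\\
c_*<q_0<c^*,\quad q_0'(0)=0,\quad q_0'(f(l_0))=\frac{f''(l_0)\,q_0(f(l_0))}{1+f'(l_0)^2}.
\end{gathered}
\end{equation}
One seeks a potential flow $\bar u=\nabla\varphi$, $\bar h=\frac12((c^*)^2-q^2)$, $q=|\nabla\varphi|$. It must slip along the wall and the axis, and satisfy $\varphi=0$, $q=q_0$ on the inlet. Let $M=q/\bar c$, and let $q_s$ and $q_\nu$ be the derivatives of $q$ along and across the streamlines.

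\begin{theorem}[{\cite[Theorems 2.3, 3.1, 5.2 and Proposition 5.1]{WX}}]\label{thm:WX}
Assume \eqref{hyp}.

{\rm(i)} If \eqref{WXcond} holds, there is a global flow with $q\ge\min q_0$. Either it has no vacuum and $\varphi\in C^2(\overline\Omega)$, or a vacuum begins at a point $z$ of the wall. In the second case, let $\ell$ be the tangent half-line pointing downstream from $z$, let $\Omega_{\rm v}$ be the part of $\Omega$ above $\ell$, and let $\Omega_{\rm g}=\Omega\setminus(\Omega_{\rm v}\cup\ell)$. The gas fills $\Omega_{\rm g}$, and $\varphi\in C^1(\overline{\Omega_{\rm g}})\cap C^2(\overline{\Omega_{\rm g}}\setminus\ell)$. On $\ell$ the velocity points along $\ell$ and has length $c^*$. In both cases, throughout the gas,
\begin{equation}\label{WZ}
\sqrt{M^2-1}\;q_s\ge|q_\nu| .
\end{equation}

{\rm(ii)} If the wall is straight and \eqref{WXcond} fails, there is no global smooth supersonic flow.
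\end{theorem}

In \cite{WX}, \eqref{WZ} is written as $W\le0\le Z$, where $-W$ and $Z$ are positive multiples of $\sqrt{M^2-1}\,q_s-q_\nu$ and $\sqrt{M^2-1}\,q_s+q_\nu$. When there is no vacuum we put $\Omega_{\rm g}=\Omega$ and $\Omega_{\rm v}=\emptyset$. The velocity in the vacuum is at our disposal, and we choose
\begin{equation}\label{ext}
\bar h=0,\qquad \bar u=c^*\frac{x-z}{|x-z|}\qquad\text{in }\Omega_{\rm v}.
\end{equation}

\subsection{Formulation of the time-dependent problem}

A \emph{finite nozzle} is a domain $\Omega$ in $\R^3$ or $\R^2\times\T$ whose closure is the image of $[0,1]\times\overline\Sigma$ under a smooth embedding, where $\Sigma$ is a smooth bounded plane domain. Let $\tau\in[0,1]$ be the first coordinate. The inlet is $\Gin=\{\tau=0\}$, the outlet is $\Gout=\{\tau=1\}$, and the rest of the boundary is the wall. The outer unit normal is $n$. Since $\Sigma$ may be an annulus, plane nozzles with a periodic span are included.

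A \emph{smooth accelerating supersonic flow} is a solution of \eqref{steady} in $C^\infty(\overline\Omega)$ with $\bar u\cdot n=0$ on the wall and
\[
\bar\rho>0,\qquad \bar u\cdot\nabla\tau>\bar c\,|\nabla\tau|,\qquad \bar u\cdot\nabla|\bar u|>0\qquad\text{on }\overline\Omega .
\]
By \eqref{ident}, the last condition says that $\sigma>0$.

Given a receiver pressure $p_r\ge0$, let $\mathcal K(x)$ be the set of states satisfying
\begin{align*}
&u\cdot n=0&&\text{for $x$ on the wall},\\
&Q\cdot n\ge0&&\text{for }x\in\Gin,\\
&u\cdot n\ge0,\ \text{and either }\rho(u\cdot n)^2\ge\gamma p\text{ or }p=p_r&&\text{for }x\in\Gout .
\end{align*}
Thus the pressure is prescribed wherever the outflow is subsonic. The inlet condition is the entropy form of $V=\bar V$ due to Dubois and LeFloch \cite{DL}. It is weaker than $V=\bar V$ and allows a shock to be driven back to the inlet. A bounded solution need not have a strong trace, so we impose these conditions on the weak fluxes. Let $\mathcal B(x)$ be the closed convex hull of $\{\mathsf F(V)n:V\in\mathcal K(x)\}$.

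\begin{definition}\label{def}
A bounded measurable field of states $V$ on $(0,\infty)\times\Omega$ is an \emph{admissible solution} with bounded initial state $V_0$ if there is a bounded measurable function $b(t,x)\in\mathcal B(x)$ on $(0,\infty)\times\partial\Omega$ such that
\[
\int_0^\infty\!\!\int_\Omega\big(\mathsf U(V)\cdot\partial_t\Phi+\mathsf F(V):\nabla\Phi\big)+\int_\Omega\mathsf U(V_0)\cdot\Phi(0,\cdot)\ \ge\ \int_0^\infty\!\!\int_{\partial\Omega}b\cdot\Phi
\]
for every $\Phi\in C_c^1([0,\infty)\times\overline\Omega)$ whose last (energy) component is nonnegative. It is \emph{steady} if $V(t,\cdot)=V_0$ for all $t$.
\end{definition}

The same definition is used in the infinite nozzle $\Omega$ of \S\,\ref{sec:WX} and in $\Omega\times\T$. There the axis counts as a wall, there is no outlet, and nothing is imposed at infinity. We write $\eta_0$ for the relative energy of $V_0$. Statements about times $t$ are meant outside a null set.

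\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\bar V$ be a smooth accelerating supersonic flow in a finite nozzle. The following are equivalent.

{\rm(i)} $S\ge0$ in $\Omega$ and $p_r\le\min_{\Gout}\bar p$.

{\rm(ii)} For each $K$ there are $C,\lambda>0$ such that every admissible solution with $|u|\le K$ satisfies
\[
\int_\Omega\eta(t,x)\,dx\le C\exp(-\lambda t)\int_\Omega\eta_0\,dx,\qquad t>0 .
\]

{\rm(iii)} $\bar V$ is the only steady admissible solution.

{\rm(iv)} $\bar V$ is not the $L^2$ limit of a uniformly bounded sequence of other steady admissible solutions.

If {\rm(i)} fails, the solutions that violate {\rm(iv)} can be taken isentropic and locally energy conserving, with $C^1$ density and pressure, and equal to $\bar V$ near the inlet. If $S$ has a negative eigenvalue somewhere, they can moreover be taken $C^1$ outside a closed ball contained in $\Omega$, and supersonic through the outlet.
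\end{theorem}

\begin{theorem}\label{thm:plane}
Assume \eqref{hyp}. Let $\zeta>0$ be such that the plane flow issuing from the inlet is $C^\infty$, supersonic, free of vacuum and accelerating on $\{0\le\varphi\le\zeta\}$. Consider the finite nozzle $\{0<\varphi<\zeta\}\times\T$, with $p_r\le\min_{\Gout}\bar p$. Then each of {\rm(ii)--(iv)} in Theorem \ref{thm:main} is equivalent to \eqref{WXcond}. If the wall is straight, each is also equivalent to the existence of a global smooth supersonic flow in the infinite nozzle.
\end{theorem}

\begin{theorem}\label{thm:inf}
Assume \eqref{hyp} and \eqref{WXcond}. Let $\bar V$ be the flow of Theorem \ref{thm:WX}, extended by \eqref{ext}, and put
\[
\Omega_+=\Omega_{\rm v}\cup\{x\in\Omega_{\rm g}:q_s>0\},\qquad\Omega_L=\Omega\cap\{|x|<L\}.
\]
If \eqref{WXcond} is strict on the closed inlet, then $\Omega\setminus\Omega_+$ has measure zero. Let $V$ be any admissible solution in $\Omega$, and let $N\subset\Omega_+$ be bounded and measurable.

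{\rm(i)} If $\eta_0\in L^1(\Omega)$, then $\int_\Omega\eta(t)\le\int_\Omega\eta_0$ for $t>0$, and $\int_N\eta(t)\to0$ as $t\to\infty$.

{\rm(ii)} If $\int_{\Omega_L}\eta_0=o(L)$ as $L\to\infty$, then $T^{-1}\int_0^T\!\int_N\eta\to0$ as $T\to\infty$.

{\rm(iii)} If $f$ is not constant, the hypothesis of {\rm(ii)} holds for every initial state of finite mass and energy, in particular for the empty nozzle.

The same holds for three-dimensional solutions in $\Omega\times\T$.
\end{theorem}

\begin{remark}
The spherical flow $\bar u=q(|x|)x/|x|$ in a cone of any smooth cross section has $q'=2q/(|x|(M^2-1))>0$, so $S$ is positive definite. Theorem \ref{thm:main} makes this flow, and every steady flow that is $C^1$ close to it, a global attractor when $p_r\le\min_{\Gout}\bar p$. In Theorem \ref{thm:plane}, the flow is accelerating for small $\zeta$ whenever $\Upsilon''<0$. Condition \eqref{WXcond} is strict for the transonic flows of \cite{WX3}, as noted in \cite[\S\,2.2]{WX}.
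\end{remark}

\begin{remark}
Three limits of the results should be stated. We do not prove that an admissible solution exists for every initial state. The competing steady solutions are three-dimensional even when $\bar V$ is plane. Finally, those constructed for $p_r>\min_{\Gout}\bar p$ oscillate up to the outlet, and they satisfy the outlet condition only in the sense of Definition \ref{def}. Those constructed from a negative eigenvalue of $S$ satisfy all boundary conditions classically, for every $p_r$.
\end{remark}

\section{Convergence to flows without compression}

\subsection{The relative flux at the outlet}

\begin{lemma}\label{lem:out}
Let $\bar u\cdot n>\bar c>0$, and let $V$ be a state with $u\cdot n\ge0$. If $\rho(u\cdot n)^2\ge\gamma p$, or if $p\le\bar p$, then $Q\cdot n\ge0$.
\end{lemma}

\begin{proof}
Write $a=u\cdot n$ and $\bar a=\bar u\cdot n$. Dropping the tangential kinetic energy gives $Q\cdot n\ge Y$, where
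\begin{align*}
Y&=\tfrac12\rho a(a-\bar a)^2+a\Big(\frac{\gamma p}{\gamma-1}-\bar h\rho\Big)-\bar a(p-\bar p)\\
&=\mathcal E-\bar aI+\big(\tfrac12\bar a^2-\bar h\big)j+\bar a\bar p,
\end{align*}
with $j=\rho a$, $I=ja+p$ and $\mathcal E=\frac12ja^2+\frac{\gamma}{\gamma-1}pa$.

Suppose first that $ja\ge\gamma p$. If $j=0$, then $p=0$ and $Y=\bar a\bar p>0$. If $j>0$, increase $a$ with $j$ and $I$ fixed. Then $p$ decreases, the inequality $ja\ge\gamma p$ persists, and
\[
\frac{dY}{da}=\frac{\gamma p-ja}{\gamma-1}\le0 .
\]
We reach $p=P(\rho)$ before $p$ vanishes. So it suffices to treat isentropic states with $a\ge c$, where $c^2=P'(\rho)$.

These states are parametrized by $(j,I)$ in the convex set
\[
\Big\{j>0,\ \ I\ge\frac{\gamma+1}{\gamma}\,j^{2\gamma/(\gamma+1)}\Big\},
\]
continuously up to its boundary and smoothly inside. In the interior, $d\mathcal E=(h-\frac12a^2)\,dj+a\,dI$. Hence the Hessian of $\mathcal E(j,I)$ is the quadratic form
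\[
d(h-\tfrac12a^2)\,dj+da\,dI=\rho\big(ac^{-2}\,dh^2+2\,dh\,da+a\,da^2\big)\ge0 .
\]
Thus $Y$ is convex in $(j,I)$. It vanishes together with its gradient at the interior point given by $\bar V$, so $Y\ge0$.

Suppose next that $p\le\bar p$. If $a\le\bar a$, then $Q\cdot n=\eta a+(\bar p-p)(\bar a-a)\ge0$. If $a>\bar a$, note that $Y$ is affine in $\rho\in[0,P^{-1}(p)]$. It is clearly nonnegative at $\rho=0$. At $\rho=P^{-1}(p)\le\bar\rho$ we have $\rho a^2\ge\rho\bar c^2\ge\gamma p$, and the first case applies.
\end{proof}

\subsection{A weighted relative energy inequality}

In this subsection $\Omega$ is any of the nozzles above, and we assume the following.
\begin{itemize}
\item[(H)] $\bar u$ and $\bar h\ge0$ are bounded and continuous on $\overline\Omega$, belong to $W^{1,1}$ on bounded subsets of $\Omega$, and satisfy \eqref{steady} and $S\ge0$ almost everywhere. Moreover, $Q\cdot n\ge0$ for all $V\in\mathcal K(x)$ and almost all $x\in\partial\Omega$.
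\end{itemize}
Put $\mathcal D=\rho\,v\cdot Sv+\sigma\Pi$, which is nonnegative.

\begin{lemma}\label{lem:alg}
If $|v|,|\bar u|,\bar c\le K$, there are positive constants $s$ and $C_1$, depending only on $\gamma$ and $K$, such that
\[
|Q|\le s\eta,\qquad S\bar u\cdot Q\ge\tfrac12\bar c^2\sigma\eta-C_1\mathcal D .
\]
\end{lemma}

\begin{proof}
By convexity and homogeneity of $P$, we have $\bar c^2(\rho-\bar\rho)^2/\bar\rho\le C\Pi$ when $\bar\rho>0$ and $\bar\rho/2\le\rho\le2\bar\rho$. Otherwise we have $\bar c^2|\rho-\bar\rho|\le C\Pi$. Since $p-\bar p=\Pi+\bar c^2(\rho-\bar\rho)$, in both cases
\begin{equation}\label{py}
|p-\bar p|\,y\le C(\Pi+\rho y^2)\qquad\text{for }0\le y\le K .
\end{equation}
The choice $y=|v|$ gives the first estimate.

If $\sigma=0$, then $S=0$ and the second estimate is trivial. Otherwise take $y=(v\cdot Sv/\sigma)^{1/2}\le|v|$, so that $\mathcal D=\sigma(\rho y^2+\Pi)$. By \eqref{ident} and the Cauchy--Schwarz inequality, $|v\cdot S\bar u|\le\bar c\sigma y$. Therefore
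\[
S\bar u\cdot Q=\bar c^2\sigma\eta+(\eta+p-\bar p)\,v\cdot S\bar u\ \ge\ \bar c^2\sigma\eta-\bar c\sigma y\eta-\bar c\sigma y|p-\bar p| .
\]
Now use \eqref{py}, together with $\bar cy\eta\le\frac12\bar c^2\eta+\frac12y^2\eta$ and $y^2\eta\le C(\rho y^2+\Pi)$.
\end{proof}

\begin{proposition}\label{prop:rel}
Assume {\rm(H)}, and let $V$ be an admissible solution with $|v|,|\bar u|,\bar c\le K$. Let $0\le\kappa\le1/(4C_1)$ and $\mu=\exp(-\kappa g)$. Then for every nonnegative $\psi\in C_c^1([0,\infty)\times\overline\Omega)$,
\begin{equation}\label{rel}
\iint\mu\psi\big(\tfrac12\mathcal D+\kappa\bar c^2\sigma\eta\big)\le\iint\mu\,(\eta\,\partial_t\psi+Q\cdot\nabla\psi)+\int_\Omega\mu\eta_0\psi(0,\cdot).
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi=\mu\psi$, and take $\Phi=\phi\Lambda$ in Definition \ref{def}. This is allowed because $V$ and $b$ are bounded, and $\mu\Lambda$ can be approximated by smooth functions locally both in $W^{1,1}$ and uniformly. By \eqref{ident},
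\[
\mathsf F(V):\nabla\Lambda=2\rho u\cdot S\bar u-\rho u\cdot Su-p\sigma=-\mathcal D-\dv(\bar p\bar u).
\]
Using \eqref{affine} and integrating $\dv(\phi\bar p\bar u)$, we obtain
\[
\iint(\eta\,\partial_t\phi+Q\cdot\nabla\phi-\phi\mathcal D)+\int_\Omega\eta_0\phi(0,\cdot)\ge\int_0^\infty\!\!\int_{\partial\Omega}\phi\,(\Lambda\cdot b+\bar p\,\bar u\cdot n).
\]
The last bracket is an affine function of $b$. By (H) and \eqref{affine} it is nonnegative on the fluxes of $\mathcal K(x)$, hence on $\mathcal B(x)$. Finally, $\nabla\mu=-2\kappa\mu S\bar u$, so Lemma \ref{lem:alg} gives
\[
Q\cdot\nabla\mu-\mu\mathcal D\le-\mu\big(\kappa\bar c^2\sigma\eta+\tfrac12\mathcal D\big).\qedhere
\]
\end{proof}

\subsection{Exponential convergence}

\begin{proof}[Proof that {\rm(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)} in Theorem \ref{thm:main}]
Assume (i). We have $Q\cdot n=0$ on the wall, and $Q\cdot n\ge0$ on the inlet by definition and on the outlet by Lemma \ref{lem:out}. So (H) holds. Enlarge $K$ so that Proposition \ref{prop:rel} applies, and take $\kappa=1/(4C_1)$ and $\psi=\psi(t)$. Then
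\[
\int_\Omega\mu\eta(t)\le\exp(-\lambda t)\int_\Omega\mu\eta_0,\qquad\lambda=\kappa\min_{\overline\Omega}\bar c^2\sigma>0 .
\]
Since $\mu$ is bounded above and below by positive constants, (ii) follows. Applied to a steady solution, (ii) gives $\eta=0$, which is (iii). Clearly (iii) implies (iv).
\end{proof}

\begin{remark}
Only $\bar V\in C^1(\overline\Omega)$ was used. If $S$ is positive definite on $\overline\Omega$, the choice $\kappa=0$ gives (ii) with $C=1$ and a rate independent of $K$.
\end{remark}

\section{Formation of nearby steady flows}

We prove that (iv) fails when (i) fails.

\subsection{Steady oscillations with a prescribed stress and energy flux}

Let $O\subset\R^3$ be bounded and open. Fix a continuous density $\rho$ on $O$, bounded above and below by positive constants. A \emph{triple} $\mathcal Z=(u,R,G)$ consists of bounded continuous fields on $O$: a velocity $u$, a symmetric matrix $R$ and a vector $G$. Its fluxes are
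\[
m=\rho u,\qquad T=\rho u\otimes u+R,\qquad F=\mathcal N(u,R)+G,
\]
where
\[
\mathcal N(u,R)=\rho\big(\tfrac12|u|^2+h(\rho)\big)u+\tfrac12(\tr R)u+Ru .
\]
The fluxes determine the triple continuously. We write $\mathcal Z'\sim\mathcal Z$ if $m'-m$, $T'-T$ and $F'-F$, extended by zero, are divergence free in $\R^3$. This relation is preserved under bounded pointwise convergence.

Fix an orthonormal frame $e_1,e_2,e_3$. For a constant $K$ and a continuous function $\theta>0$ on $O$, let $\mathcal A(\theta,K)$ be the class of triples with
\[
\theta\le R_{ii}\le K\sqrt\theta,\qquad|R_{ij}|\le\theta/4\quad(i\ne j),\qquad|G|\le K\theta .
\]
The function $\theta$ may tend to zero at $\partial O$.

\begin{proposition}\label{prop:ci}
Let $(u,R,G)\in\mathcal A(\theta,K)$, $\phi_0\in L^\infty(O;\R^3)$ and $\varepsilon_0>0$. There is a triple $(u_\infty,0,0)\sim(u,R,G)$ with
\[
|u_\infty-u|\le CK,\qquad\Big|\int_O(u_\infty-u)\cdot\phi_0\Big|\le\varepsilon_0,
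\]
where $C$ depends only on $\inf\rho$.
\end{proposition}

The proof uses three lemmas. Below, $\langle\cdot\rangle$ is the mean over a $2\pi$-periodic variable $y$.

\begin{lemma}\label{lem:wave}
Let $\xi$ be a unit vector. Let $X(x,y)$ be continuous, with values in vectors or in symmetric matrices, and zero for $x$ outside a compact subset of an open set $O'$. Suppose that $\langle X\rangle=0$ and $X\xi=0$. For each $\omega>0$ and all large $\lambda$, there is a divergence free field $X_\lambda\in C_c^\infty(O')$ of the same type with $|X_\lambda(x)-X(x,\lambda\xi\cdot x)|\le\omega$.
\end{lemma}

\begin{proof}
By mollification in $x$ and Fej\'er summation in $y$, it suffices to treat $X=a(x)\cos(ky+y_0)$, where $k\ge1$, $a\in C_c^\infty(O')$ and $a\xi=0$. Put $\vartheta=k\lambda\xi\cdot x+y_0$. In the two cases take, with summation over repeated indices,
\begin{align*}
(X_\lambda)_i&=(k\lambda)^{-1}\partial_l\big[(a_i\xi_l-a_l\xi_i)\sin\vartheta\big],\\
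(X_\lambda)_{ij}&=-(k\lambda)^{-2}\partial_l\partial_{l'}\big[(a_{ij}\xi_l\xi_{l'}-a_{il'}\xi_l\xi_j-a_{lj}\xi_i\xi_{l'}+a_{ll'}\xi_i\xi_j)\cos\vartheta\big].
\end{align*}
Both brackets are antisymmetric in $(i,l)$, so the fields are divergence free. The second field is symmetric. Both equal $a\cos\vartheta+O(1/\lambda)$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\mathcal Z=(u,R,G)$ be a triple, and let $e\perp\xi$ be unit vectors. Let $w(x,y)$ be a continuous scalar with $\langle w\rangle=0$, zero for $x$ outside a compact subset of an open set $O'\subset O$. For each $\omega>0$ and all large $\lambda$, there is a triple $\mathcal Z'\sim\mathcal Z$, equal to $\mathcal Z$ outside a compact subset of $O'$, such that on $O'$, with $y=\lambda\xi\cdot x$,
\begin{align*}
|u'-u-we|&\le\omega,\\
|R'-R+\rho\langle w^2\rangle e\otimes e|&\le C_2|u\cdot\xi|+\omega,\\
|G'-G+\tfrac12\rho\langle w^3\rangle e|&\le|w|\,|\xi\cdot Re|+C_2|u\cdot\xi|+\omega .
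\end{align*}
Here $C_2$ depends only on upper bounds for $\rho$, $|u|$ and $|w|$.
\end{lemma}

\begin{proof}
Put $\alpha=u\cdot\xi$, $\tilde u=u-\alpha\xi$, $R_1=R-\rho\langle w^2\rangle e\otimes e$ and $N=\mathcal N(u+we,R_1)$. Expanding $N$ gives
\begin{gather*}
\langle N\rangle=\mathcal N(u,R)+\tfrac12\rho\langle w^3\rangle e,\\
\xi\cdot(N-\langle N\rangle)=\rho\alpha\big[(u\cdot e)w+\tfrac12(w^2-\langle w^2\rangle)\big]+w\,\xi\cdot Re .
\end{gather*}
The three fields
\[
\rho we,\qquad\rho w(\tilde u\otimes e+e\otimes\tilde u)+\rho(w^2-\langle w^2\rangle)e\otimes e,\qquad(I-\xi\otimes\xi)(N-\langle N\rangle)
\]
satisfy the hypotheses of Lemma \ref{lem:wave}. Add their divergence free approximations to $m$, $T$ and $F$, respectively. Up to uniform errors that can be made arbitrarily small, the new triple is
\begin{align*}
u'&=u+we,\qquad R'=R_1-\rho w\alpha\,(\xi\otimes e+e\otimes\xi),\\
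G'&=G-\tfrac12\rho\langle w^3\rangle e-\big[\xi\cdot(N-\langle N\rangle)\big]\xi+\mathcal N(u',R_1)-\mathcal N(u',R').
\end{align*}
The estimates follow.
\end{proof}

By the Riemann--Lebesgue lemma, $|\int(u'-u)\cdot\phi_0|$ can be made arbitrarily small in Lemma \ref{lem:step}. That lemma is applied countably many times below, and each time we choose this quantity so small that the sum of all of them is at most $\varepsilon_0$.

\begin{lemma}\label{lem:dir}
Let $\mathcal Z=(u,R,G)$ be a triple and $e$ a unit vector. Let $r\ge0$, $\beta$ and $\varepsilon>0$ be bounded continuous functions on $O$, with either $r>0$ everywhere or $\beta\equiv0$. Put $a=\sqrt r+|\beta|$. There is a triple $\mathcal Z'\sim\mathcal Z$ with
\begin{gather*}
|u'-u|\le Ca+\varepsilon,\qquad|R'-R+r\,e\otimes e|\le\varepsilon,\\
|G'-G+r\beta e|\le Ca\,|Re-(e\cdot Re)e|+\varepsilon,
\end{gather*}
where $C$ depends only on $\inf\rho$.
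\end{lemma}

\begin{proof}
For $-1<t<1$, the function $\sqrt{2(1-t^2)}\sum_{k\ge1}t^{k-1}\cos ky$ has mean $0$, second moment $1$ and third moment $\varsigma=3t/\sqrt{2(1-t^2)}$. Its modulus is at most $\sqrt2\,(1+|t|)/\sqrt{1-t^2}$. Parametrizing by $\varsigma\in\R$, we get a continuous function $\Psi(\varsigma,y)$ with
\[
\langle\Psi\rangle=0,\qquad\langle\Psi^2\rangle=1,\qquad\langle\Psi^3\rangle=\varsigma,\qquad|\Psi|\le2(1+|\varsigma|).
\]

Let $\omega\le1$ be a small constant multiple of $\varepsilon$. Since $O$ has covering dimension three, it has a locally finite cover by open sets $O_j\Subset O$, with no point in more than four of them, and with $\operatorname{osc}_{O_j}u\le\omega_j:=\inf_{O_j}\omega$. Let $\chi_j$ be a subordinate partition of unity, and put $\varrho=\sum_j\chi_j^2\ge\frac14$. Define
\[
w_j=\Big(\frac{\chi_jr}{\rho}\Big)^{1/2}\Psi(\varsigma_j,y),\qquad\varsigma_j=\frac{2\beta}{\varrho}\Big(\frac{\rho\chi_j}{r}\Big)^{1/2},
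\]
with $\varsigma_j=0$ if $\beta\equiv0$. Then $w_j$ is continuous, $|w_j|\le Ca$, and
\[
\sum_j\rho\langle w_j^2\rangle=r,\qquad\sum_j\tfrac12\rho\langle w_j^3\rangle=\sum_j\frac{\chi_j^2}{\varrho}\,r\beta=r\beta .
\]

Pick $x_j\in O_j$ and a unit vector $\xi_j$ orthogonal to both $e$ and $u(x_j)$. This is where three dimensions are needed. Apply Lemma \ref{lem:step} successively for $j=1,2,\dots$, with the data $O_j$, $w_j$, $e$, $\xi_j$, $\omega_j$.

At most four steps act at any given point. By induction on their number, the current triple $(\hat u,\hat R,\hat G)$ satisfies
\[
\hat u-u\in\R e+O(\omega),\qquad\hat R-R\in\R\,e\otimes e+O(\omega).
\]
Indeed, since $\xi_j\perp e$, these relations imply that on $O_j$
\[
\hat u\cdot\xi_j=O(\omega),\qquad|\xi_j\cdot\hat Re|\le|Re-(e\cdot Re)e|+O(\omega),
\]
and Lemma \ref{lem:step} then reproduces them. The implied constants depend only on the supremum norms of the data and on $\inf\rho$. The triples are uniformly bounded and locally eventually constant, so they converge to a triple $\mathcal Z'\sim\mathcal Z$. Summing the estimates of Lemma \ref{lem:step} and taking $\omega/\varepsilon$ small completes the proof.
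\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ci}]
We claim that each $\mathcal Z\in\mathcal A(\theta,K)$ is equivalent to some $\mathcal Z'\in\mathcal A(\theta/16,K/2)$ with $|u'-u|\le CK$. Note that $\theta\le K^2$. We apply Lemma \ref{lem:dir} nine times, with $\varepsilon$ a small constant multiple of $\theta$.

First, for each $i<j$, use the two directions $(e_i\pm e_j)/\sqrt2$, with $r=2(\pm R_{ij})_+$ and $\beta=0$. Here $R$ is the original stress. In these six steps $a\le\sqrt\theta$, and the stress stays bounded by $CK\sqrt\theta$. So the resulting triple satisfies
\[
R^\flat=\operatorname{diag}(d_1,d_2,d_3)+O(\varepsilon),\qquad|G^\flat|\le CK\theta,
\]
where $d_i=R_{ii}-\sum_{j\ne i}|R_{ij}|\in[\theta/2,K^2]$.

Next put $\theta'=\theta/16$, and use the directions $e_i$, with
\[
r_i=d_i-\tfrac32\theta'\ge\theta/4,\qquad\beta_i=G^\flat_i/r_i .
\]
Now $a\le CK$, and the off-diagonal entries of the stress remain $O(\varepsilon)$ during these three steps. Therefore
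\[
R'=\tfrac32\theta'I+O(\varepsilon),\qquad G'=O((1+K)\varepsilon).
\]
For $\varepsilon/\theta$ small we get $\theta'\le R'_{ii}\le\frac74\theta'\le\frac K2\sqrt{\theta'}$, $|R'_{ij}|\le\theta'/4$ and $|G'|\le\frac K2\theta'$. This proves the claim.

Iterating the claim, the velocities converge uniformly, with total change at most $2CK$, while $R$ and $G$ tend to zero uniformly. The bound involving $\phi_0$ holds by the choice made after Lemma \ref{lem:step}.
\end{proof}

\subsection{The wake of a small stress}

Let $B$ be a ball whose closure meets neither the inlet nor the wall. Let $\chi\in C^\infty$ be radially nonincreasing about the center of $B$, positive in $B$ and zero outside.

\begin{lemma}\label{lem:wake}
For every sufficiently small symmetric matrix $A$, the problem
\begin{equation}\label{forced}
\dv(\rho u)=0,\qquad\dv(\rho u\otimes u+\chi A)+\nabla P(\rho)=0,\qquad u\cdot n=0\text{ on the wall},
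\end{equation}
has a solution in $C^1(\overline\Omega)$ equal to $(\bar\rho,\bar u)$ near the inlet. It depends continuously on $A$ in $C^1(\overline\Omega)$ and equals $(\bar\rho,\bar u)$ for $A=0$.
\end{lemma}

\begin{proof}
We use the well-posedness theorem of Secchi \cite{Sec}; see also \cite{Gu}. It concerns a quasilinear symmetric hyperbolic system with smooth coefficients, a boundary that is characteristic of constant multiplicity, and a maximally nonnegative linear boundary condition. For compatible data there is a unique local solution in an anisotropic Sobolev space of high order, which embeds in $C^1$. The time of existence is bounded below in terms of the norms of the data, and the solution depends continuously on the data and the source.

In the unknowns $(p,u)$, \eqref{forced} reads
\[
(\rho c^2)^{-1}u\cdot\nabla p+\dv u=0,\qquad\rho\,u\cdot\nabla u+\nabla p=-A\nabla\chi ,
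\]
where $c^2=P'(\rho)$. Its symbol is the symmetric matrix
\[
\begin{pmatrix}u\cdot\xi/(\rho c^2)&\xi^T\\ \xi&\rho(u\cdot\xi)I\end{pmatrix}.
\]
Near $\bar V$ this matrix is positive definite for $\xi=\nabla\tau$, so $\tau$ serves as time. For $\xi=n$ and $u\cdot n=0$ it has rank two and signature $(1,1)$, and the slip condition defines a maximal nonnegative subspace. That subspace is independent of $\tau$ when the velocity is expressed in the coordinates of $[0,1]\times\overline\Sigma$.

The data are compatible because the source vanishes near the inlet. For $A=0$ there is a smooth solution on all of $0\le\tau\le1$. Applying the theorem on finitely many subintervals proves the lemma.
\end{proof}

\begin{lemma}\label{lem:bog}
If $k$ is measurable, $|k|\le\chi$ and $\int k=0$, there is a continuous field $J\in W^{1,2}(\R^3)$ with $\dv J=k$ and $|J|\le C\chi$. The constant $C$ does not depend on $k$.
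\end{lemma}

\begin{proof}
Scale $B$ to the unit ball, and take $\varpi\in C_c^\infty(\{|x|<1/2\})$ with integral one. Bogovski\u\i's formula \cite[\S\,III.3]{Ga},
\[
J(x)=\int_Bk(x')(x-x')\int_1^\infty\varpi\big(x'+t(x-x')\big)\,t^2\,dt\,dx',
\]
gives $\dv J=k$ and $J\in W^{1,r}_0(B)$ for all finite $r>1$. Its kernel is $O(|x-x'|^{-2})$. The kernel vanishes unless $x$ lies on a segment from $x'$ to a point of $\operatorname{supp}\varpi$. For $|x|\ge1/2$ this forces $|x'|\ge|x|$, and hence $|k(x')|\le\chi(x)$. For $|x|\le1/2$, $\chi(x)$ is bounded below.
\end{proof}

\subsection{Nonuniqueness}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Suppose that (i) fails. For each small $\delta>0$ we construct a steady solution different from $\bar V$.

\medskip\noindent{\bf Step I}\quad A stress produced by compression.

Suppose that $S$ has a negative eigenvalue at some $x_0\in\Omega$, and use an eigenframe of $S(x_0)$. There is a positive definite diagonal matrix $A_0$ with $A_0:S(x_0)<0$, while $I:S(x_0)=\sigma(x_0)>0$. Choose a ball $B\Subset\Omega$ about $x_0$ on whose closure both inequalities persist.

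For $0\le t\le1$, let $(\rho,u)$ solve \eqref{forced} with $A=\delta((1-t)A_0+tI)$. For small $\delta$, the integral $\int\chi A:\nabla u$ is continuous in $t$, negative at $t=0$ and positive at $t=1$. Fix a value of $t$ at which it vanishes. With $R=\chi A$, Lemma \ref{lem:bog} gives a field $J$ such that
\begin{equation}\label{J}
\dv J=-R:\nabla u\quad\text{in }\Omega,\qquad|J|\le C\delta\chi .
\end{equation}
Here and below, $C$ does not depend on $\delta$.

\medskip\noindent{\bf Step II}\quad A stress produced by the receiver.

Suppose instead that $\bar p(x_0)<p_r$ at some $x_0\in\Gout$, which we may take off the wall. We claim that $\bar b=\mathsf F(\bar V(x_0))n$ is an interior point of $\mathcal B(x_0)$.

If not, some nonconstant affine function vanishes at $\bar b$ and is nonnegative on $\mathcal B(x_0)$. Near $\bar V(x_0)$ the set $\mathcal K(x_0)$ is just $\{p\ge P(\rho)\}$. The map $V\mapsto\mathsf F(V)n$ is a local diffeomorphism there, because the characteristic speeds $\bar u\cdot n$ and $\bar u\cdot n\pm\bar c$ are positive. So the image of this set has only one supporting half-space at $\bar b$. By \eqref{affine} and Lemma \ref{lem:out}, that half-space is $\{Q\cdot n\ge0\}$. But gas at rest with pressure $p_r$ belongs to $\mathcal K(x_0)$, and it has
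\[
Q\cdot n=(\bar p-p_r)\,\bar u\cdot n<0 .
\]
This contradiction proves the claim.

On the outlet, $\mathcal B(x)$ depends on $x$ only through a rotation of $n$. Hence we may choose a small ball $B$ about $x_0$ such that, for all $x\in\overline B\cap\Gout$, the set $\mathcal B(x)$ contains a ball of fixed radius about $\mathsf F(\bar V(x))n$. Let $(\rho,u)$ solve \eqref{forced} with $A=\delta I$, and put $R=\chi A$. Extend $-R:\nabla u$ to $B\setminus\Omega$ by the multiple of $\chi$ that makes the total integral zero. Lemma \ref{lem:bog} again gives \eqref{J}.

\medskip\noindent{\bf Step III}\quad Exact solutions.

In either case put $G=J-\frac12(\tr R)u$. The fluxes of $(u,R,G)$ are
\[
m=\rho u,\qquad T=\rho u\otimes u+R,\qquad F=\rho\big(\tfrac12|u|^2+h(\rho)\big)u+Ru+J .
\]
By \eqref{forced} and \eqref{J}, in $\Omega$,
\[
\dv m=0,\qquad\dv T+\nabla P(\rho)=0,\qquad\dv F=R:\nabla u+\dv J=0 .
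\]
Their boundary value $b=(m\cdot n,\ Tn+P(\rho)n,\ F\cdot n)$ lies in $\mathcal B(x)$ for small $\delta$. Indeed, outside $B$ it is the flux of a state in $\mathcal K(x)$, and on $B\cap\Gout$ it lies in the ball found in Step II.

On $O=B\cap\Omega$, the triple belongs to $\mathcal A(\theta,K)$ with $\theta=\chi\min_iA_{ii}$ and $K$ independent of $\delta$. Apply Proposition \ref{prop:ci} with $\phi_0=\rho\bar u$ and $\varepsilon_0=\frac14\int_O\tr R$, and put $u_\infty=u$ outside $O$. Then $V_\delta=(\rho,u_\infty,P(\rho))$ satisfies
\[
\int_\Omega\mathsf F(V_\delta):\nabla\Phi=\int_{\partial\Omega}b\cdot\Phi\qquad\text{for all }\Phi\in C^1(\overline\Omega).
\]
So $V_\delta$ is a steady admissible solution that conserves energy, and it is bounded uniformly in $\delta$.

The tensor $\rho u_\infty\otimes u_\infty-T$, extended by zero outside $O$, is divergence free and compactly supported. Its trace therefore has integral zero, which gives
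\[
\int_O\rho|u_\infty-\bar u|^2=\int_O\rho|u-\bar u|^2+\int_O\tr R-2\int_O\rho(u_\infty-u)\cdot\bar u .
\]
The right side is at least $\frac12\int_O\tr R>0$, and it tends to zero with $\delta$. Also $(\rho,u)\to(\bar\rho,\bar u)$ in $C^1$. Hence $V_\delta\ne\bar V$ and $V_\delta\to\bar V$ in $L^2$, so (iv) fails. The additional properties stated in the theorem hold by construction.
\end{proof}

\section{Global smooth supersonic flows in infinite nozzles}

\subsection{Convexity of the velocity potential}

\begin{lemma}\label{lem:convex}
For a $C^2$ plane supersonic potential flow, \eqref{WZ} is equivalent to $S\ge0$. On the inlet it is equivalent to \eqref{WXcond}. In both equivalences strict inequalities correspond to each other.
\end{lemma}

\begin{proof}
Here $S=D^2\varphi$, so $S\bar u=q\nabla q$. By \eqref{ident}, $\sigma=M^2q_s$. In the frame formed by the flow direction and its normal,
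\[
S=\begin{pmatrix}q_s&q_\nu\\ q_\nu&(M^2-1)q_s\end{pmatrix},
\]
which gives the first statement. The inlet is a level curve of $\varphi$, so on it
\[
(M^2-1)q_s=-q_0\Upsilon''(1+(\Upsilon')^2)^{-3/2},\qquad|q_\nu|=|q_0'|(1+(\Upsilon')^2)^{-1/2}.
\]
This gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The flow is a smooth accelerating supersonic flow in the finite nozzle, with $\tau=\varphi/\zeta$. If \eqref{WXcond} holds, uniqueness of classical solutions identifies it with the flow of Theorem \ref{thm:WX}, and $S\ge0$ by Lemma \ref{lem:convex}. If \eqref{WXcond} fails, $S$ has a negative eigenvalue near a point of the inlet. Now apply Theorem \ref{thm:main}. The last statement follows from Theorem \ref{thm:WX}.
\end{proof}

\subsection{Flows with vacuum}

From now on $\bar V$ is the flow in Theorem \ref{thm:inf}.

\begin{lemma}\label{lem:H}
The flow $\bar V$ satisfies {\rm(H)}, and $\sigma>0$ in $\Omega_+$. If \eqref{WXcond} is strict on the closed inlet, then $\Omega_+=\Omega_{\rm g}\cup\Omega_{\rm v}$.
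\end{lemma}

\begin{proof}
In $\Omega_{\rm g}$, Lemma \ref{lem:convex} gives $S\ge0$ and $\sigma=M^2q_s$. In $\Omega_{\rm v}$, the field \eqref{ext} solves \eqref{steady} and has $S\ge0$ and $\sigma=c^*/|x-z|$. It matches the velocity of the gas on $\ell$, and it is continuous at $z$ because $\ell$ is tangent to the wall.

Since $\bar u$ is a gradient on each side of $\ell$, we have $|\nabla\bar u|\le\sigma$. This is locally integrable on $\overline{\Omega_{\rm v}}$. Consider the part of $\Omega_{\rm g}\cap\Omega_L$ at distance more than $\epsilon$ from $\ell$. By the divergence theorem, the integral of $\sigma$ over it is at most $c^*$ times its perimeter, which is bounded as $\epsilon\to0$. Thus $\bar u$, and with it $\bar h=\frac12((c^*)^2-|\bar u|^2)$, belongs to $W^{1,1}$ on bounded sets.

On a wall, $Q\cdot n=-(p-\bar p)\,\bar u\cdot n$. This is zero on the axis and upstream of $z$. Downstream of $z$ we have $\bar p=0$, and $(x-z)\cdot n\le0$ by the convexity of $f$. So $Q\cdot n\ge0$ there, and (H) follows.

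For the last statement, recall from \cite[\S\,2.3]{WX} that $W$ and $Z$ solve homogeneous linear ordinary differential equations along their characteristics. Also $W=-Z$ on the axis and $Z\ge-W$ on the wall. By \eqref{WZ}, the speed does not increase backward along a characteristic. So a backward characteristic stays away from the vacuum and reaches the inlet after finitely many reflections. Hence the strict inequalities $W<0<Z$ pass from the inlet to all of $\Omega_{\rm g}$, and they imply $q_s>0$.
\end{proof}

\begin{lemma}\label{lem:p}
If $f$ is not constant, then $\int_{\Omega_L}\bar p=o(L)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The potential and the stream function are coordinates on $\Omega_{\rm g}$, with Jacobian $\bar\rho q^2$. The stream function is bounded, $q\ge c_*$, and $0\le\varphi\le CL$ on $\Omega_{\rm g}\cap\Omega_L$. Therefore $\int_{\Omega_L}\bar\rho\le CL$.

Take $x_*=(a,0)$ to the left of $\overline\Omega$, and put $r=|x-x_*|$ and $X=\nabla r$. On the axis, $X\cdot n=0$. On the wall, $X\cdot n$ has the sign of $f(x_1)-(x_1-a)f'(x_1)$, which is nonincreasing in $x_1$. Since $f'>0$ somewhere, we can choose $a$ so that $X\cdot n\le0$ on the wall outside a bounded set.

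The tensor $\bar T=\bar\rho\bar u\otimes\bar u+\bar pI$ is divergence free. It satisfies $|\bar T|\le C\bar\rho$ and $\bar T:\nabla X\ge\bar p/r$, and $\bar Tn=\bar pn$ on the walls. Test it with $X$ times a cutoff that equals one for $r\le L$ and vanishes for $r\ge2L$. This gives
\[
\int_{\Omega\cap\{r<L\}}\frac{\bar p}{r}\le C+\frac CL\int_{\Omega\cap\{r<2L\}}\bar\rho\le C .
\]
Hence $\bar p/r$ is integrable, and the lemma follows by dominated convergence.
\end{proof}

\subsection{Convergence to the global flow}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
The statement about $\Omega\setminus\Omega_+$ is in Lemma \ref{lem:H}, which also allows us to use Proposition \ref{prop:rel}. In \eqref{rel}, let $\psi$ be a function of $t$ times a nonincreasing cutoff function of $|x|+st$, with $s$ from Lemma \ref{lem:alg}. The terms that contain the derivative of the cutoff are nonpositive. Taking first $\kappa=0$ and then $\kappa>0$, we obtain, for all $L$ and $T$,
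\begin{equation}\label{cone}
\begin{gathered}
\int_{\Omega_L}\eta(T)\le\int_{\Omega_{L+sT+1}}\eta_0,\\
\int_0^T\!\!\int_{\Omega_L}(\mathcal D+\bar c^2\sigma\eta)\le C\int_{\Omega_{L+sT+1}}\eta_0 .
\end{gathered}
\end{equation}

Since $\eta$ is bounded and $\Omega_+$ is open, we may assume that $N$ is compact. On $N\cap\Omega_{\rm g}$, the factor $\bar c^2\sigma$ is bounded below. On $N\cap\Omega_{\rm v}$ we have $\mathcal D\ge\sigma p$, and $\eta\le C(\rho+p)\le Cp^{1/\gamma}$. So for each $\epsilon>0$,
\begin{equation}\label{eps}
\eta\le\epsilon+C_\epsilon(\mathcal D+\bar c^2\sigma\eta)\qquad\text{on }(0,\infty)\times N .
\end{equation}
Together with \eqref{cone}, this proves (ii).

Now let $\eta_0\in L^1(\Omega)$. The first assertion of (i) follows from \eqref{cone} as $L\to\infty$. By \eqref{cone} and \eqref{eps}, $\int_{t-1}^t\int_{N'}\eta\to0$ as $t\to\infty$ for every compact $N'\subset\Omega_+$. Take a nonnegative $\psi_0\in C_c^1(\Omega_+)$ equal to one on $N$, and let $N'$ be its support. By \eqref{rel} with $\kappa=0$,
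\[
\int\psi_0\eta(t)\le\int\psi_0\eta(t')+C\int_{t'}^t\!\int_{N'}\eta\qquad\text{for }t'<t .
\]
Integrating over $t'\in(t-1,t)$ shows that $\int_N\eta(t)\to0$.

Finally, \eqref{affine} gives $\eta_0\le C(\rho_0+E_0)+\bar p$, so (iii) follows from Lemma \ref{lem:p}. In $\Omega\times\T$, the velocity $\bar u$ and the strain $S$ are extended by zero components. Hypothesis (H) still holds, and the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} G.-Q. Chen and J. Chen, Stability of rarefaction waves and vacuum states for the multidimensional Euler equations, J. Hyperbolic Differ. Equ. 4 (2007), 105--122.

\bibitem{CQ} S. Chen and A. Qu, Interaction of rarefaction waves and vacuum in a convex duct, Arch. Ration. Mech. Anal. 213 (2014), 423--446.

\bibitem{CS} A. Choffrut and L. Sz\'ekelyhidi Jr., Weak solutions to the stationary incompressible Euler equations, SIAM J. Math. Anal. 46 (2014), 4060--4074.

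\bibitem{Conv} A converse to the relative energy inequality for incompressible Euler flows, preprint, arXiv:2612.45491.

\bibitem{CF} R. Courant and K. O. Friedrichs, Supersonic Flow and Shock Waves, Interscience, New York, 1948.

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979), 167--179.

\bibitem{DK} C. De Lellis and H. Kwon, On nonuniqueness of H\"older continuous globally dissipative Euler flows, Anal. PDE 15 (2022), 2003--2059.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{Di} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem{DL} F. Dubois and P. LeFloch, Boundary conditions for nonlinear hyperbolic systems of conservation laws, J. Differential Equations 71 (1988), 93--122.

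\bibitem{FGS} E. Feireisl, P. Gwiazda and A. \'Swierczewska-Gwiazda, Unconditional stability of radially symmetric steady states of compressible viscous fluids with inflow/outflow boundary conditions, arXiv:2412.14577.

\bibitem{FK} E. Feireisl and O. Kreml, Uniqueness of rarefaction waves in multidimensional compressible Euler system, J. Hyperbolic Differ. Equ. 12 (2015), 489--499.

\bibitem{FKN} E. Feireisl, Y.-S. Kwon and A. Novotn\'y, On the long-time behavior of dissipative solutions to models of non-Newtonian compressible fluids, arXiv:2001.03313.

\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GeK} B. Gebhard and J. J. Kolumb\'an, On bounded two-dimensional globally dissipative Euler flows, arXiv:2109.14495.

\bibitem{GiK} V. Giri and H. Kwon, On non-uniqueness of continuous entropy solutions to the isentropic compressible Euler equations, arXiv:2109.12165.

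\bibitem{Gu} O. Gu\`es, Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique, Comm. Partial Differential Equations 15 (1990), 595--645.

\bibitem{Hu} A. Huang, Weak solutions to the steady compressible Euler equations with source terms, arXiv:2405.08394.

\bibitem{KMOV} M.-J. Kang, J. Meng, H. Oh and A. F. Vasseur, Weak-BV stability of inflow and outflow problems for the isentropic Euler system, arXiv:2610.03236.

\bibitem{Liu} T.-P. Liu, Nonlinear stability and instability of transonic flows through a nozzle, Comm. Math. Phys. 83 (1982), 243--260.

\bibitem{Ma} S. Markfelder, A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion, arXiv:2311.00851.

\bibitem{OS} M. Ohnawa and M. Suzuki, Asymptotic stability of transonic steady nozzle flows, arXiv:2610.33951.

\bibitem{QWZ} L. Qian, C. Wang and Z. Zhang, Continuous sonic-supersonic flows in two-dimensional infinitely long divergent nozzles, arXiv:2609.23415.

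\bibitem{RXX} J. Rauch, C. Xie and Z. Xin, Global stability of the transonic shock solutions in quasi-one-dimensional nozzles, J. Math. Pures Appl. 99 (2013), 395--408.

\bibitem{Sec} P. Secchi, Well-posedness of characteristic symmetric hyperbolic systems, Arch. Ration. Mech. Anal. 134 (1996), 155--197.

\bibitem{Se} J. Serrin, On the stability of viscous fluid motions, Arch. Ration. Mech. Anal. 3 (1959), 1--13.

\bibitem{WX} C. Wang and Z. Xin, Global smooth supersonic flows in infinite expanding nozzles, SIAM J. Math. Anal. 47 (2015), 3151--3211. Statements are numbered as in arXiv:1410.3937.

\bibitem{WX3} C. Wang and Z. Xin, Smooth transonic flows of Meyer type in de Laval nozzles, Arch. Ration. Mech. Anal. 232 (2019), 1597--1647.

\bibitem{XY} G. Xu and H. Yin, On global multidimensional supersonic flows with vacuum states at infinity, arXiv:1407.7383.

\end{thebibliography}

\end{document}
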